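\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[]{How to read two labeled Dyck paths off a permutation by sorting its columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billera, Levine and M\'esz\'aros found a bijection, coming from a two-player selection game, between permutations of $1,\ldots,2n$ and pairs of labeled Dyck paths. We give a simpler proof. When the columns of a permutation are sorted in the reverse order of play, each row spells out a perfect matching, and neither row constrains the other. The two labeled paths are the usual encodings of these matchings. The same observation gives the marginals of the bijection, two $q$-identities, and the version for games of odd length.
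\end{abstract}

\maketitle

\section{Introduction}

Write a permutation $w$ of $[2n]=\{1,\ldots,2n\}$ in two-line notation, with positions above values. Now sort its columns by this rule: \emph{on odd turns take the remaining column with least bottom entry and mark it B; on even turns take the remaining column with least top entry and mark it A}. For instance,
\[
\begin{array}{cccccccc} 1&2&3&4&5&6&7&8\\ 7&4&1&5&8&3&6&2\\ A&A&B&A&A&B&B&B \end{array}
\quad\longrightarrow\quad
\begin{array}{cccccccc} 3&1&8&2&6&4&7&5\\ 1&7&2&4&3&5&6&8\\ B&A&B&A&B&A&B&A \end{array}
\]
Billera, Levine and M\'esz\'aros \cite{BLM} built a bijection from the marked array on the left. In this note we prove their theorem by looking at the array on the right.

The rule comes from the game of Ethiopian dinner \cite{LS}. Each column is a morsel, worth its bottom entry to Alice and its top entry to Bob, and the two take turns eating, with Bob last. By a theorem of Kohler and Chandrasekaran \cite{KC}, eating the sorted columns from right to left is optimal play. Nothing about the game will be needed below.

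To state the theorem, consider paths that start at level $0$ and whose steps, numbered $1,2,\ldots$, each go up or down by one. A \emph{Dyck path} is one that ends at level $0$ and never goes below it. The \emph{height} $h_i(p)$ of the $i$th down step of $p$ is the level at which that step begins. Put $h_i^*(p)=h_i(p)-1$ if that step comes after the last up step of $p$, and $h_i^*(p)=h_i(p)$ otherwise.

List the positions marked A as $a_1,\ldots,a_n$ and those marked B as $b_1,\ldots,b_n$, in the order in which they are taken. Thus $a_1<\cdots<a_n$ and $w(b_1)<\cdots<w(b_n)$. The path $p_A$ has length $2n$, and its down steps are
\[ w(a_i), \quad\text{labeled}\quad 1+\#\{j<i \mid w(a_j)>w(a_i)\} \qquad (1\le i\le n). \]
The path $p_B$ has length $2n+2$, and its down steps are
\[ b_i+1, \quad\text{labeled}\quad 1+\#\{j<i \mid b_j>b_i\} \qquad (1\le i\le n), \]
together with step $2n+2$, which is unlabeled. Let $\ell=(\ell_1,\ldots,\ell_n)$ and $m=(m_1,\ldots,m_n)$ be the labels of $p_A$ and $p_B$, read along each path from left to right. The map $w\mapsto(p_A,p_B,\ell,m)$ is the \emph{crossout correspondence}. With labels as subscripts, our example gives
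\[ p_A=U\,U\,U\,D_2\,D_2\,U\,D_1\,D_1, \qquad p_B=U\,U\,U\,D_1\,U\,U\,D_2\,D_2\,D_1\,D. \]

\begin{theorem}[{\cite[Theorem 1]{BLM}}]\label{t.bij}
The crossout correspondence maps $\Sym_{2n}$ bijectively onto the set of all $(p_A,p_B,\ell,m)$ in which
\begin{itemize}
\item $p_A$ and $p_B$ are Dyck paths of lengths $2n$ and $2n+2$ respectively;
\item $1\le \ell_i\le h_i(p_A)$ and $1\le m_i\le h_i^*(p_B)$ for $1\le i\le n$.
\end{itemize}
\end{theorem}

The proof, in \S\ref{s.proof}, relies on no outside result. Sections \ref{s.cors} and \ref{s.odd} collect some by-products. The sorted array also explains why $(p_A,\ell)$ and $(p_B,m)$ are independent for uniformly random $w$: the first encodes the bottom row, the second encodes the top row, and the sorting rule never compares entries of different rows.

\subsection*{Related work}
The only earlier proof of Theorem~\ref{t.bij} known to us is that of \cite{BLM}; our numbering and comparisons refer to its arXiv version. It reconstructs $w$ by two box-filling procedures, one for each player, and verifies that they can be carried out. Two further checks are left implicit: that every permutation yields Dyck paths with labels in the stated ranges, and that the reconstructed permutation really receives the marks used to build it. These checks are where the heights matter, since the filling itself needs only $\ell_i,m_i\le n+1-i$. For example, it accepts the inadmissible pair $UD_2UD_1$, $UUUD_1D_1D$ and returns $4213$, whose marks are ABBA instead of the intended AABB. The checks can be extracted from two more filling processes, which appear in the proofs of \cite[Theorems 3 and 4]{BLM}. Our proof replaces all four procedures by one sort and one left-to-right scan, the same for both players, and it includes both checks.

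The scan is the classical encoding of matchings by \emph{Hermite histories} \cite{Fla,Vie}, which we reprove. Our way of writing a matching as a word is also standard \cite[\S2.2]{Cal}. In \cite[\S4]{BLM} the encoding is applied to Alice's path, after Theorem~\ref{t.bij} is in hand, in order to compute probabilities. What we add is that both players' matchings can be read directly off $w$, and that this proves the theorem.

Before \cite{BLM}, Hopkins and Jones \cite{HJ} had shown that Catalan numbers count the possible sets of morsels eaten by each player. The separation of the two rows has a probabilistic relative in work on greedy selection with random preferences, where one player's pick looks uniformly random to the other; see the proof of \cite[Lemma 1]{KNW}.

\section{Proof of Theorem~\ref{t.bij}}\label{s.proof}

A \emph{matching} of $[2r]$ is a partition of $[2r]$ into pairs. We always write it as $(x_1,y_1)\cdots(x_r,y_r)$ with $x_i<y_i$ and $1=x_1<\cdots<x_r$. Equivalently, each $x_i$ is smaller than everything to its right.

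\begin{proof}
\emph{The rows are matchings.} Let $u$ and $v$ be the top and bottom rows of the sorted array. By the sorting rule,
\begin{equation}\label{e.rows}
\begin{gathered}
\text{each of $v_1,v_3,v_5,\ldots$ and $u_2,u_4,u_6,\ldots$ is smaller than}\\
\text{everything to its right in its own row.}
\end{gathered}
\end{equation}
Conversely, any two orderings $u,v$ of $[2n]$ satisfying \eqref{e.rows} are the sorted rows of exactly one permutation, namely $u_k\mapsto v_k$: once the first $k-1$ columns have been taken, \eqref{e.rows} says that the $k$th is next. But \eqref{e.rows} is just the condition for
\begin{align*}
M_A&=(v_1,v_2)(v_3,v_4)\cdots(v_{2n-1},v_{2n}),\\
M_B&=(1,u_1+1)(u_2+1,u_3+1)\cdots(u_{2n}+1,2n+2)
\end{align*}
to be matchings written as above. So $w\mapsto(M_A,M_B)$ is a bijection onto the pairs consisting of any matching of $[2n]$ and any matching of $[2n+2]$ that ends in $2n+2$.

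\emph{The paths encode the matchings.} Assign to a matching the path with up steps $x_i$ and down steps $y_i$, and label $y_i$ by $1+\#\{j<i\mid y_j>y_i\}$. Since $v_{2i}=w(a_i)$ and $u_{2i-1}=b_i$, this turns $M_A$ into $(p_A,\ell)$ and $M_B$ into $(p_B,m)$, once we erase the label of step $2n+2$, which is always $1$.

To list the matchings with a given path, let its down steps, from left to right, each pick as partner an earlier up step that is still free. The number of options is the height of the down step, so the paths that occur are exactly the Dyck paths. When $y_i$ picks $x_i$, the free up steps to the left of $x_i$ are the $x_j$ with $j<i$ and $y_j>y_i$. So label $L$ means ``pick the $L$th option from the left.'' Hence matchings correspond bijectively to Dyck paths whose $i$th label lies between $1$ and $h_i$ for every $i$.

Finally, a matching of $[2n+2]$ ends in $2n+2$ exactly when the last up step is saved for the last down step. While it remains free, that up step is the rightmost option of each down step after it, and it is never an option for a down step before it. Saving it therefore amounts to replacing $h_i$ by $h_i^*$ for $1\le i\le n$.
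\end{proof}

In the opening example,
\[ M_A=(1,7)(2,4)(3,5)(6,8), \qquad M_B=(1,4)(2,9)(3,7)(5,8)(6,10). \]

\section{Marginals and $q$-identities}\label{s.cors}

Let $\D_{2n}$ denote the set of Dyck paths of length $2n$, let $\inv$ count the inversions of a word, and put $[h]_q=1+q+\cdots+q^{h-1}$. Build a row satisfying \eqref{e.rows} from left to right. A constrained entry must be the least unused number. An unconstrained entry in place $k$ may be any of the $2n+1-k$ unused numbers, and choosing the $c$th smallest creates $c-1$ inversions with later entries. Summing over the possible rows, we get
\begin{equation}\label{e.count}
\sum_v q^{\inv(v)}=[1]_q[3]_q\cdots[2n-1]_q,\qquad
\sum_u q^{\inv(u)}=[2]_q[4]_q\cdots[2n]_q.
\end{equation}

\begin{corollary}[{\cite[Theorems 3 and 4]{BLM}}]
For $\alpha\in\D_{2n}$ and $\beta\in\D_{2n+2}$,
\begin{align*}
\#\{w\in\Sym_{2n}\mid p_A=\alpha\}&=2\cdot4\cdots(2n)\prod_{i=1}^n h_i(\alpha),\\
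\#\{w\in\Sym_{2n}\mid p_B=\beta\}&=1\cdot3\cdots(2n-1)\prod_{i=1}^n h_i^*(\beta).
\end{align*}
\end{corollary}

\begin{proof}
Labeling the given path determines one row. The choices for the other row are counted by \eqref{e.count} at $q=1$.
\end{proof}

A deduction of this kind is suggested in an unprinted comment in the arXiv source of \cite{BLM}. The first identity below is \cite[Corollary 8]{BLM}, and the second is its counterpart for Bob. The proof uses the classical statistic ``crossings plus twice nestings'' on matchings; see for instance \cite{SS}.

\begin{corollary}
\begin{align*}
\sum_{\alpha\in\D_{2n}}\ \prod_{i=1}^n q^{h_i(\alpha)-1}[h_i(\alpha)]_q&=[1]_q[3]_q\cdots[2n-1]_q,\\
\sum_{\beta\in\D_{2n+2}}\ \prod_{i=1}^n q^{h_i(\beta)-1}[h_i^*(\beta)]_q&=[2]_q[4]_q\cdots[2n]_q.
\end{align*}
\end{corollary}

\begin{proof}
For $i<j$, the pairs $(x_i,y_i)$ and $(x_j,y_j)$ of a matching contribute $0$, $1$ or $2$ inversions to the word $x_1y_1\cdots x_ry_r$, according as
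\[ y_i<x_j,\qquad x_j<y_i<y_j,\qquad\text{or}\qquad y_j<y_i. \]
The earlier of the two down steps has the other pair's up step as an option in exactly the last two cases, and that option lies to the left of its pick in exactly the last case. The later down step never has the other pair's up step as an option. So the number of inversions is the sum of $(\text{height}-1)+(\text{label}-1)$ over all down steps.

The words of $M_A$ and $M_B$ have $\inv(v)$ and $\inv(u)$ inversions, and the final step of $p_B$ contributes $0$. Summing over the labelings of each path turns \eqref{e.count} into the two identities.
\end{proof}

\section{Games of odd length}\label{s.odd}

For $w\in\Sym_{2n-1}$ the same sorting rule gives positions $a_1,\ldots,a_{n-1}$ and $b_1,\ldots,b_n$. Both paths now have length $2n$. Their labeled down steps $w(a_i)$ and $b_i+1$ are defined as before, but this time the unlabeled final down step belongs to $p_A$. The following result is stated without proof in \cite[Theorem 10]{BLM}.

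\begin{theorem}
The crossout correspondence maps $\Sym_{2n-1}$ bijectively onto the set of all $(p_A,p_B,\ell,m)$ in which
\begin{itemize}
\item $p_A,p_B\in\D_{2n}$;
\item $1\le\ell_i\le h_i^*(p_A)$ for $1\le i\le n-1$, and $1\le m_i\le h_i(p_B)$ for $1\le i\le n$.
\end{itemize}
\end{theorem}

\begin{proof}
The sorted rows are again characterized by \eqref{e.rows}. Cut them into
\begin{align*}
M_A&=(v_1,v_2)(v_3,v_4)\cdots(v_{2n-1},2n),\\
M_B&=(1,u_1+1)(u_2+1,u_3+1)\cdots(u_{2n-2}+1,u_{2n-1}+1).
\end{align*}
Then $w\mapsto(M_A,M_B)$ is a bijection onto the pairs of matchings of $[2n]$ in which $M_A$ ends in $2n$. The encoding of \S\ref{s.proof} turns these matchings into $(p_A,\ell)$ and $(p_B,m)$. It is now $M_A$ that saves its last up step, so the starred heights fall on $p_A$.
\end{proof}

\begin{thebibliography}{KNW}

\bibitem[BLM]{BLM} L. J. Billera, L. Levine and K. M\'esz\'aros, How to decompose a permutation into a pair of labeled Dyck paths by playing a game, \emph{Proc. Amer. Math. Soc.} \textbf{143} (2015), 1865--1873. arXiv:1306.6744.

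\bibitem[Cal]{Cal} D. Callan, A combinatorial survey of identities for the double factorial, 2009. arXiv:0906.1317.

\bibitem[Fla]{Fla} P. Flajolet, Combinatorial aspects of continued fractions, \emph{Discrete Math.} \textbf{32} (1980), 125--161.

\bibitem[HJ]{HJ} B. Hopkins and M. A. Jones, Bruhat orders and the sequential selection of indivisible items, in \emph{The Mathematics of Preference, Choice and Order}, Springer, 2009.

\bibitem[KNW]{KNW} T. Kalinowski, N. Narodytska and T. Walsh, A social welfare optimal sequential allocation procedure, \emph{Proceedings of IJCAI}, 2013. arXiv:1304.5892.

\bibitem[KC]{KC} D. A. Kohler and R. Chandrasekaran, A class of sequential games, \emph{Operations Research} \textbf{19} (1971), 270--277.

\bibitem[LS]{LS} L. Levine and K. E. Stange, How to make the most of a shared meal: plan the last bite first, \emph{Amer. Math. Monthly} \textbf{119} (2012), 550--565. arXiv:1104.0961.

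\bibitem[SS]{SS} R. Simion and D. Stanton, Octabasic Laguerre polynomials and permutation statistics, \emph{J. Comput. Appl. Math.} \textbf{68} (1996), 297--329.

\bibitem[Vie]{Vie} G. Viennot, \emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal, 1983.

\end{thebibliography}

\end{document}
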